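# Untangling Maps to the Round Sphere and Approximating the Hyperspherical Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperspherical radius of a closed surface is the largest radius of a round sphere onto which it maps by a 1-Lipschitz map of non-zero degree. For a triangulated 2-sphere, Guth showed how to estimate it within a constant factor in polynomial time. For surfaces of unbounded genus, and for spheres of higher dimension, Brady, Guth, and Manin proved that this is NP-hard.

We give a polynomial-time approximation scheme for triangulated 2-spheres. It rests on a Tutte-type theorem in positive curvature: a drawing of a triangulation on the round sphere with non-zero degree can be turned into a weak embedding of degree one without lengthening any edge. It follows that the hyperspherical radius of every Riemannian or polyhedral 2-sphere is attained by a uniform limit of homeomorphisms.

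## 1 Introduction

**The hyperspherical radius.** Let $X$ be a closed oriented Riemannian or polyhedral surface, and let $\mathbb S^2$ be the unit sphere. Write $L_{\ne0}(X)$ for the least Lipschitz constant of a map $X\to\mathbb S^2$ of non-zero degree, and $L_1(X)$ for that of a map of degree one. The number $1/L_{\ne0}(X)$ is the *hyperspherical radius*, introduced by Gromov and Lawson [10] in their study of scalar curvature.

When $X$ is a sphere, Guth [11] estimated $L_1(X)$ within a factor of ten. His results also show that $L_1(X)$ and $L_{\ne0}(X)$ agree up to a constant factor. For a sphere made of $N$ unit equilateral triangles, they give a polynomial-time constant-factor approximation. Brady, Guth, and Manin [3] proved that both quantities are NP-hard to approximate within $N^{c/\log\log N}$ for surfaces of unbounded genus, and for spheres of dimension at least three. They ask more generally how hard it is to estimate such metric invariants to various degrees of accuracy. For the 2-sphere, to our knowledge, it has remained open whether the constant factor can be brought arbitrarily close to one, and whether $L_1=L_{\ne0}$.

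**Towards a Tutte theorem on the sphere.** The difficulty is that a short map may fold and cover the target many times. If one knew that an optimal map is nearly injective, one could try to guess the preimages of a few points.

In non-positive curvature, injectivity follows from local optimality. This is Tutte's theorem in the plane [17, 8] and Y. Colin de Verdière's theorem on surfaces [7]. On reducing triangulations, a discrete model of non-positive curvature, É. Colin de Verdière, Despré, and Dubois [6] tighten any drawing homotopic to an embedding into a weak embedding [1], without lengthening any edge. On the sphere, equilibrium does not suffice: a bipyramid wrapped twice around the polar axis is in equilibrium. The barycentric method of Gotsman, Gu, and Sheffer [9] accordingly needs an additional spectral condition.

**Our contributions.** A *drawing* of a triangulation $T$ of the sphere places its vertices on $\mathbb S^2$ so that every face has perimeter less than $2\pi$. Filling each face with its convex hull gives a map, whose degree is the *degree* of the drawing. We call a map between 2-spheres *monotone* if it is a uniform limit of homeomorphisms. The restriction of a monotone map to a graph is thus a weak embedding.

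**Theorem 1.** *Let $p$ be a drawing of $T$ of non-zero degree. There is a monotone map $g:|T|\to\mathbb S^2$ of degree one that sends each edge onto a shortest arc no longer than in $p$, and each face into a cap whose radius is at most a quarter of its perimeter in $p$.*

The condition on faces excludes the trivial solution in which the graph is drawn very small and one face covers the rest of the sphere. Passing to finer and finer triangulations gives the following.

**Theorem 2.** *Let $X$ be a Riemannian or Euclidean polyhedral 2-sphere. Then $L_{\ne0}(X)=L_1(X)$, and this Lipschitz constant is attained by a monotone map.*

Monotonicity is what makes the algorithm possible.

**Theorem 3.** *Let $\Sigma$ be a 2-sphere triangulated by $N$ unit equilateral triangles, and let $\varepsilon>0$. We can compute $L_{\ne0}(\Sigma)=L_1(\Sigma)$ within a factor $1+\varepsilon$ in $C_\varepsilon N^{O(1/\varepsilon)}$ time, where $C_\varepsilon$ depends only on $\varepsilon$.*

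We do not determine the complexity of computing the radius exactly, and we do not treat positive genus.

**Overview of the techniques.** Section 2 collects standard facts, and Section 3 introduces *tight* drawings. In Section 4 we prove Theorem 1. We show that the surface glued from the triangles of a tight drawing is close to a CAT(1) sphere, and then map that sphere to $\mathbb S^2$ by polar coordinates. The idea of obtaining curvature bounds from length-minimizing graphs is that of Petrunin and Stadler [15], who treat discs in CAT(0) spaces. Lytchak and Wagner [13] extended their theorem to discs in CAT($\kappa$) spaces. We need a version for closed surfaces, and prove it directly.

In Section 5 we deduce Theorem 2, using a graph of shortest paths as in [15]. In Section 6 we prove Theorem 3. We approximate $\mathbb S^2$ by a polyhedron and remove its vertices, which leaves a non-positively curved surface. By monotonicity, only polynomially many homotopy classes need to be examined, and in each of them the problem is convex. Enumerating classes and solving a feasibility problem in each follows the pattern of Schrijver's algorithm for disjoint paths [16].

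## 2 Preliminaries

### 2.1 Spherical geometry

A *cap* is a closed ball of radius less than $\pi/2$ in a unit sphere. Caps are convex. We use the following classical facts.

**(F1)** A closed curve of length $L<2\pi$ in a unit sphere lies in a cap of radius $L/4$, centered at the midpoint of two of its points. Consequently, if non-zero vectors $w_1,\dots,w_n$ of a Euclidean space have a vanishing combination with positive coefficients, then the angles between cyclically consecutive vectors sum to at least $2\pi$.

**(F2)** (Tutte [17], Floater [8].) Map the boundary of a triangulated disc onto a strictly convex polygon, and place each interior vertex at a convex combination of its neighbors with positive weights, not necessarily symmetric. The result is an embedding. In particular, no triangle is degenerate.

**(F3)** (Bol, Alexandrov; see [5, §2.2].) Consider a disc glued from triangles of curvature one, with total angle at least $2\pi$ at every interior vertex. Its area $A$ and perimeter $L$ satisfy $L^2\ge A(4\pi-A)$.

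**(F4)** (See [4, II.1, II.4.16, II.5].) A closed surface glued from triangles of constant curvature at most one, with all cone angles at least $2\pi$, is CAT(1) unless it contains an isometrically embedded circle of length less than $2\pi$. In a CAT(1) space, local geodesics of length at most $\pi$ are shortest paths. Shortest paths of length less than $\pi$ are unique and depend continuously on their endpoints.

**(F5)** (Youngs [18].) A continuous surjection between 2-spheres whose fibers are connected is monotone.

### 2.2 Drawings

Triangulations are simplicial. For a drawing $p$ of $T$, let $F_p:|T|\to\mathbb R^3$ be its linear extension. By (F1), $F_p$ does not vanish, and we set $f_p=F_p/|F_p|$. This map sends every segment in a face monotonically onto a shortest arc. We write $d_{uv}(p)$ for the length of the edge $uv$. The degree is locally constant on the space of drawings. The *$f_p$-area* of a region is the area of its image, counted with multiplicity and without signs.

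A continuous map $\varphi:|T|\to\mathbb S^2$ is *dominated* by $p$ if no segment in a face has a longer image under $\varphi$ than under $f_p$.

**Lemma 4.** *If $\varphi$ is dominated by $p$, then it sends each face into a cap whose radius is a quarter of the perimeter of that face in $p$. The restriction of $\varphi$ to the vertices is a drawing with the same degree as $\varphi$, and with no edge longer than in $p$.*

*Proof.* Let $\Delta$ be a face of perimeter $L$. By (F1), $f_p(\Delta)$ lies in a cap of radius $L/4$ centered at $f_p(c)$ for some $c\in\Delta$. Considering the segments from $c$, we see that $\varphi(\Delta)$ lies in the cap of the same radius centered at $\varphi(c)$. Let $p'$ be the restriction of $\varphi$ to the vertices. Its edges are no longer than in $p$, and $f_{p'}(\Delta)$ lies in this second cap. So $\varphi$ and $f_{p'}$ are nowhere antipodal, hence homotopic. ∎

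## 3 Tight drawings

A drawing $q$ is *balanced* at a vertex $u$ if there are positive weights $\omega_{uv}$ on the edges at $u$ such that
$$\sum_v\omega_{uv}\log_{q_u}q_v=0,$$
where $\log$ is the inverse of the exponential map. Equivalently, some positive combination of the neighbors $q_v\in\mathbb R^3$ is parallel to $q_u$.

A drawing $q$ of non-zero degree is *tight* if it is balanced at every vertex, and if no drawing of non-zero degree has all its edges at most as long as in $q$ and one of them shorter.

**Lemma 5.** *For every drawing $p$ of non-zero degree and every $\varepsilon>0$, there is a tight drawing $q$ with $d_e(q)\le d_e(p)+\varepsilon$ for every edge $e$.*

*Proof.* Let $\lambda_e=d_e(p)+\varepsilon$. Decrease $\varepsilon$ so that $\lambda_e<\pi$ and the $\lambda_e$ sum to less than $2\pi$ on each face. On the non-empty open set of drawings of non-zero degree with $d_e<\lambda_e$ for all $e$, consider the smooth function
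$$E=-\sum_e\log(\lambda_e^2-d_e^2).$$
Its sublevel sets are compact, so it has a minimizer $q$. The gradient vanishes at $q$, so $q$ is balanced with weights $1/(\lambda_e^2-d_e^2)$. Since $E$ is strictly increasing in each $d_e$, the drawing $q$ is tight. ∎

## 4 A Tutte theorem on the sphere: proof of Theorem 1

Most of this section concerns a fixed tight drawing $q$. We write $f=f_q$ and $F=F_q$.

### 4.1 An isoperimetric inequality for tight drawings

For $0\le L<2\pi$, let $a(L)=2\pi-\sqrt{4\pi^2-L^2}$. Note that $a(L)<2\pi$.

**Proposition 6.** *Let $\gamma$ be a simple closed polygonal curve in $|T|$ whose image under $f$ has length $L<2\pi$. One of the two sides of $\gamma$ has $f$-area at most $a(L)$.*

The proof relies on two lemmas.

**Lemma 7.** *In the setting of Proposition 6, $f$ maps one side of $\gamma$ into a cap.*

*Proof.* Let $B$ be a cap of radius $\theta>0$ containing $f(\gamma)$. If $\gamma$ lies in the interior of a face, then the side contained in that face is mapped into $B$ by convexity. So assume that $\gamma$ meets the 1-skeleton.

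In polar coordinates around the center of $B$, define $r:\mathbb S^2\to B$ by keeping the angle and replacing the radius $t$ with $\min\{t,\ \theta(\pi-t)/(\pi-\theta)\}$. This map fixes $B$, is 1-Lipschitz, and strictly shortens every non-constant arc outside $B$.

Let $D_1,D_2$ be the closed sides of $\gamma$. Let $f_i$ equal $f$ on $D_i$ and $r\circ f$ on the other side. Then
$$\deg f_1+\deg f_2=\deg f+\deg(r\circ f)=\deg f\ne0,$$
so we may assume $\deg f_1\neq0$. The map $f_1$ is dominated by $q$. By Lemma 4 and tightness, it shortens no edge.

Suppose that a point of the 1-skeleton in $D_2$ is mapped outside $B$. Follow the 1-skeleton from this point until it first meets $\gamma$. The image of this path contains a non-constant arc outside $B$, so $f_1$ shortens some edge, a contradiction. Finally, every other point of $D_2$ lies on a segment within a face whose endpoints are on $\gamma$ or on the part of the 1-skeleton in $D_2$. By convexity, $f(D_2)\subset B$. ∎

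We give a cap the *gnomonic* coordinates $x\in\mathbb R^2$ in which a point is proportional to $(1,x)$.

**Lemma 8.** *Place the vertices of a triangulated disc in a cap $B$. Assume that, in gnomonic coordinates, each interior vertex is a convex combination of its neighbors, and can reach the boundary along edges of positive weight. If the boundary has length $L<2\pi$, then the total area $A$ of the spherical triangles is at most $a(L)$.*

*Proof.* The hypothesis on the weights implies that the interior positions are the unique solution of a linear system. They depend continuously on the weights and on the boundary positions.

We first show that $L^2\ge A(4\pi-A)$. By continuity we may assume that all weights are positive. Let $x_v$ be the gnomonic coordinates, and let $z_v\in\mathbb R^2$ be the embedding given by (F2) with the same weights. For $\delta>0$, normalize the vectors $(1,x_v,\delta z_v)$ to obtain points of $\mathbb S^4$. They span non-degenerate spherical triangles. At an interior vertex, the tangent directions to the neighbors have a vanishing positive combination, so the total angle is at least $2\pi$ by (F1). We apply (F3) and let $\delta\to0$.

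Now, for $s\in[0,1]$, move each boundary vertex along its meridian, multiplying its distance to the center of $B$ by $s$. This does not lengthen any boundary edge. Solve for the interior vertices with the original weights, and let $A(s)$ be the resulting area. The function $A(s)$ is continuous and $A(0)=0$. By the previous paragraph, $A(s)(4\pi-A(s))\le L^2$ for all $s$. Hence $A(s)$ never enters the interval $(a(L),4\pi-a(L))$, and $A(1)\le a(L)$. ∎

*Proof of Proposition 6.* Let $D$ be the side given by Lemma 7. Take a linear subdivision of $T$ containing $\gamma$, and consider a vertex $u$ of it in the interior of $D$. There are three cases.

- If $u$ lies inside a face of $T$, then $F(u)$ is a positive combination of the values of $F$ at all its neighbors.
- If $u$ lies inside an edge of $T$, the same holds for its two neighbors on that edge.
- If $u$ is a vertex of $T$, then balance and the linearity of $F$ show that a positive combination of the values at its neighbors along the edges of $T$ is parallel to $F(u)$.

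Since $f(D)$ lies in a cap, each relation is a convex combination in gnomonic coordinates. Along positive weights, every vertex can reach $\gamma$ or the 1-skeleton of $T$, and from the latter it can reach $\gamma$. So Lemma 8 applies. ∎

### 4.2 Thickening a tight drawing

Some triangles of $q$ may be degenerate. We now perturb them while keeping all angles large.

**Proposition 9.** *For all small $\delta>0$, there is a metric $Y_\delta$ on $|T|$, glued from non-degenerate triangles of curvature one, whose geodesics are polygonal in $|T|$, with the following properties as $\delta\to0$:*

1. *every cone angle of $Y_\delta$ is at least $2\pi$;*
2. *$f$ is $(1+o(1))$-Lipschitz on $Y_\delta$;*
3. *the metric tensor and area element of $Y_\delta$ converge uniformly to those pulled back by $f$.*

*Proof.* **Construction.** Since $\deg q\ne0$, some face has a non-degenerate image. Subdivide it linearly into seven triangles around an inner triangle with three new vertices, which we call *special*. Let $T^+$ be the result, and place the special vertices according to $f$.

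The drawing is still balanced at the three corners of the subdivided face. Indeed, at such a corner the old tangent vectors span the plane and have a vanishing positive combination, so a positive combination of them cancels the sum of the new vectors.

Apply (F2) to $T^+$, with the inner triangle as outer face and with weights proportional to the $\omega_{uv}$. We obtain points $z_v\in\mathbb R^2$ such that every face is non-degenerate and $\sum_v\omega_{uv}(z_v-z_u)=0$ at every non-special vertex $u$. Set
$$R=1+\delta^{3/2},\qquad \ell_{uv}=R\sqrt{d_{uv}^2+\delta^2|z_u-z_v|^2},$$
where $d_{uv}=d_{uv}(q)$. We let $Y_\delta$ consist of the triangles of curvature one with these side lengths.

**Gram matrices.** Fix a face with vertices $1,2,3$. Let $P$ and $Q$ be the quadratic forms with matrices $(\cos d_{ij})$ and $(\cos\ell_{ij})$. We claim that $Q$ is positive definite and that $Q\ge(1-O(\delta))P$.

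The matrix $P^R=(\cos Rd_{ij})$ is positive semidefinite, because the numbers $Rd_{ij}$ are the distances between three points of $\mathbb S^2$. Moreover $Q=P^R+\delta^2(W+o(1))$, where
$$W(x)=-\sum_{i<j}x_ix_j\,\frac{\sin d_{ij}}{d_{ij}}\,|z_i-z_j|^2$$
and $\sin 0/0=1$. The form $W$ is positive definite on $\ker P$, as the three degenerate cases show.

- If $q_1=q_2=q_3$, the kernel is $\{\sum x_i=0\}$, and on it $W(x)=|\sum x_iz_i|^2$.
- If $q_1=q_2\ne q_3$, the kernel is spanned by $x=(1,-1,0)$, and $W(x)=|z_1-z_2|^2$.
- If $q_2$ lies between $q_1$ and $q_3$, at positive distances $\alpha$ and $\beta$, the kernel is spanned by $x=(\sin\beta,-\sin(\alpha+\beta),\sin\alpha)$. Then
$$W(x)=\sin\alpha\,\sin\beta\,\sin(\alpha+\beta)\left(\frac{|z_1-z_2|^2}{\alpha}+\frac{|z_2-z_3|^2}{\beta}-\frac{|z_1-z_3|^2}{\alpha+\beta}\right).$$
This is positive by the Cauchy–Schwarz inequality and the strict triangle inequality.

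Write $x=x'+x''$ with $x'\in\ker P$ and $x''\perp\ker P$. Since $Q=P+O(\delta^{3/2})$, there are constants $c,C>0$ with
$$Q(x)\ge c\delta^2|x'|^2-C\delta^{3/2}|x'||x''|+(1-C\delta^{3/2})P(x'')\ge\tfrac c2\delta^2|x'|^2+(1-O(\delta))P(x).$$
This proves the claim.

Parametrize the face projectively by the standard simplex, so that $f$ is the normalization of $\sum t_iq_i$. Parametrize the triangle of $Y_\delta$ in the same way from its own vertices. These identifications agree along edges and preserve segments. For a Gram form $\Gamma\in\{P,Q\}$, the squared length of a tangent vector $w$ at $t$ is $\min_s\Gamma(w-st)/\Gamma(t)$. The area element is a fixed multiple of $\sqrt{\det\Gamma}/\Gamma(t)^{3/2}$. Since $P(t)$ is bounded below on the simplex, properties 2 and 3 follow.

**Angles.** The $\ell_{uv}$ are the distances between the points $(q_v,\delta z_v)$ in the product $\mathbb S^2\times\mathbb R^2$ scaled by $R$, which is CAT(1). At a non-special vertex $u$, the geodesics to the neighbors have non-zero initial vectors $(\log_{q_u}q_v,\ \delta(z_v-z_u))$, whose combination with weights $\omega_{uv}$ vanishes. By (F1), their consecutive angles sum to at least $2\pi$. The angles of $Y_\delta$ are the comparison angles, so they are at least as large.

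At a special vertex, all incident triangles of $q$ are non-degenerate and their angles sum to $2\pi$. Each angle of $Y_\delta$ there is a smooth function of $(\delta^2,R)$ near $(0,1)$, and we check that its derivative in $R$ is positive. In a triangle with sides $a,b,c$ and semiperimeter $s$, the angle $\vartheta$ opposite $a$ satisfies
$$\tan^2\frac\vartheta2=\frac{\sin(s-b)\sin(s-c)}{\sin s\,\sin(s-a)}.$$
Under scaling, the logarithmic derivative of the right-hand side is $\psi(s-b)+\psi(s-c)-\psi(s)-\psi(s-a)$, where $\psi(t)=t\cot t$. This function is concave and strictly decreasing on $[0,\pi)$, so
$$\psi(s-b)+\psi(s-c)\ge\psi(0)+\psi(a)>\psi(s-a)+\psi(s).$$
The cone angle at a special vertex is therefore at least $2\pi+c'\delta^{3/2}-O(\delta^2)$ for some $c'>0$. This proves property 1. ∎

**Corollary 10.** *For every $\mu>1$ and all small enough $\delta$, the rescaled surface $\mu Y_\delta$ is CAT(1).*

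*Proof.* Otherwise, by (F4), $Y_\delta$ contains a simple closed geodesic $\gamma$ of length less than $2\pi/\mu$. By the Gauss–Bonnet formula, each side of $\gamma$ has area at least $2\pi$. Fix $L_0$ with $2\pi/\mu<L_0<2\pi$. For small $\delta$, the curve $f\circ\gamma$ has length at most $L_0$. By Propositions 6 and 9, one side of $\gamma$ has area at most $a(L_0)+o(1)$ in $Y_\delta$, with an error independent of $\gamma$. This is less than $2\pi$ for small $\delta$, a contradiction. ∎

### 4.3 From a CAT(1) sphere to the round sphere

**Proposition 11.** *Let $Y$ be a CAT(1) 2-sphere glued from finitely many triangles of constant curvature. There is a monotone 1-Lipschitz map $Y\to\mathbb S^2$.*

*Proof.* Fix a point $y$ inside a triangle, and let $\rho$ be the distance to $y$. Identify the directions at $y$ with those at the north pole. If $\rho(x)<\pi$, let $g(x)$ be the point at distance $\rho(x)$ from the north pole, in the direction of the shortest path from $y$ to $x$. Otherwise let $g(x)$ be the south pole.

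If $\rho(x)<\pi$ and $x'$ is close to $x$, the triangle $yxx'$ has perimeter less than $2\pi$, and the CAT(1) inequality gives $d(g(x),g(x'))\le d(x,x')$. If $\rho(x)\ge\pi$, the same bound follows from the triangle inequality. So $g$ is 1-Lipschitz. By (F5), it remains to show that its fibers are non-empty and connected.

Fix a direction at $y$. For $t\le\pi$, let $\mathcal G_t$ be the space of local geodesics of length $t$ leaving $y$ in that direction. These are shortest paths, so $\mathcal G_t$ is compact. It is a single point for small $t$.

Let $\tau$ be smaller than the distance between any two vertices, with $t+\tau\le\pi$. An extension of a geodesic by length $\tau$ meets at most one vertex. There the possible directions form a non-empty closed arc, because the cone angle is at least $2\pi$. So the restriction map $\mathcal G_{t+\tau}\to\mathcal G_t$ is a continuous surjection between compact spaces with connected fibers. By induction, every $\mathcal G_t$ is non-empty and connected.

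For $0<t<\pi$, the endpoints of the paths in $\mathcal G_t$ form the fiber of $g$ over the corresponding point. The fiber over the north pole is $\{y\}$. The fiber over the south pole is non-empty, and its complement $\{\rho<\pi\}$ is contractible along shortest paths. It is therefore connected by Alexander duality. ∎

### 4.4 Proof of Theorem 1

Among the drawings of non-zero degree with no edge longer than in $p$, choose one of least total length. It exists by compactness, and we may assume that it is $p$ itself.

Let $q$ be a tight drawing. By Corollary 10 and Proposition 11, there are monotone $\mu$-Lipschitz maps $Y_\delta\to\mathbb S^2$ with $\mu\to1$ and $\delta\to0$. After a reflection they have degree one. By Proposition 9(3) and the Arzelà–Ascoli theorem, a subsequence converges to a monotone map of degree one dominated by $q$.

Apply this to the drawings of Lemma 5 with $\varepsilon\to0$, and pass to a subsequence again. We obtain a monotone map $g$ of degree one, dominated by a drawing with no edge longer than in $p$. Lemma 4 gives the condition on faces. It also shows that the vertices of $g$ form a drawing of degree one. By the choice of $p$, the distance between the images of adjacent vertices $u,v$ equals $d_{uv}(p)$. The image of the edge $uv$ has length at most $d_{uv}(p)$, so it is a shortest arc. ∎

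## 5 From drawings to Lipschitz maps: proof of Theorem 2

By the Arzelà–Ascoli theorem, some map $f$ of non-zero degree attains $L_{\ne0}(X)$. Rescale $X$ so that $f$ is 1-Lipschitz.

Assume first that $X$ is polyhedral. Let $T_0$ be a linear triangulation of $X$ whose triangles have diameter at most $\delta$, with $\delta$ small. Join every two vertices of $T_0$ by a shortest path in $X$. Extend each segment of these paths to a chord of its triangle, and cone each resulting convex cell from an interior point. This gives a triangulation $T$ whose 1-skeleton contains the chosen paths. Every vertex of $T$ is joined to a vertex of $T_0$ by a path of length at most $3\delta$ in this 1-skeleton.

The restriction of $f$ to the vertices of $T$ is a drawing with the same degree as $f$, and its edges are no longer than in $X$. Let $g_\delta$ be the map given by Theorem 1. It does not lengthen any edge, and it sends faces to sets of diameter $O(\delta)$. Hence
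$$d(g_\delta(x),g_\delta(x'))\le d(x,x')+O(\delta)\qquad\text{for all }x,x'\in X.$$
As $\delta\to0$, a subsequence converges uniformly to a 1-Lipschitz map. This limit is monotone of degree one.

A Riemannian sphere is $(1+\varepsilon)$-bi-Lipschitz to a polyhedral one for every $\varepsilon>0$. So the Riemannian case follows by one more limit. ∎

## 6 Approximating the hyperspherical radius: proof of Theorem 3

Assume that $\varepsilon$ is small, and write $L=L_{\ne0}(\Sigma)$. In this section $C$ denotes universal constants, and *polynomial* means $O_\varepsilon(N^C)$. Comparing areas gives $L\ge N^{-1/2}$. Wrapping the inscribed disc of one triangle around $\mathbb S^2$ gives $L\le2\sqrt3\,\pi<11$. It thus suffices to prove the following.

**Proposition 12.** *Given $\Lambda\in[N^{-1/2},22]$, there is a test running in $C_\varepsilon N^{O(1/\varepsilon)}$ time that accepts if $L\le\Lambda$, and that accepts only if $L\le(1+C\varepsilon)\Lambda$.*

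### 6.1 Discretization

**The target.** Let $Z$ be the boundary of the convex hull of $K=O(1/\varepsilon)$ rational points of $\mathbb S^2$, with its faces triangulated. We choose the points dense enough that the radial projection $Z\to\mathbb S^2$ is $(1+\varepsilon)$-bi-Lipschitz. Let $r_Z>0$ be such that every ball of radius $r_Z$ in $Z$ lies in the open star of a vertex.

Cut off an isosceles triangle with legs $\sigma=c_\varepsilon/N$ at each corner of each face, where $c_\varepsilon$ is small. The remaining surface $Z^\circ$ is made of convex hexagons. It is flat, with polygonal boundary, so its universal cover $\widetilde Z$ is CAT(0). It is a deformation retract of $Z\setminus V(Z)$, where $V(Z)$ is the vertex set. A shortest homotopic path of length $\ell$ in $Z^\circ$ passes through $O_\varepsilon(1+\ell/\sigma)$ hexagons.

**The source.** Fix $h=1/k\le\min\{\varepsilon^4,r_Z/1000\}$, with $k$ an integer depending only on $\varepsilon$. Subdivide each triangle of $\Sigma$ into $k^2$ equilateral ones, and call their vertices *grid points*. Let $G$ be the plane graph obtained by overlaying all segments that join two grid points in a common triangle of $\Sigma$. It has $m=O_\varepsilon(N)$ edges. Each face is a convex polygon within a triangle of side $h$. We set
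$$b_e=(1+\varepsilon)\Lambda\,|e|,\qquad \eta=\Lambda h/m.$$

A map $u:G\to Z^\circ$ is *admissible* if it is homotopic in $Z\setminus V(Z)$ to the restriction of an orientation-preserving homeomorphism $H:\Sigma\to Z$ for which the points of $H^{-1}(V(Z))$ lie inside distinct faces of $G$. It is *short* if every edge $e$ has an image of length at most $b_e$.

### 6.2 Enumerating homotopy classes

**Lemma 13.** *In $C_\varepsilon N^{O(K)}$ time we can list admissible maps, with edges of polynomial length, such that if $L\le\Lambda$ then one of them is homotopic to a short map.*

*Proof.* We first describe the list. Choose $K$ distinct faces of $G$, with a marked point inside each. By walking around a spanning tree of the dual graph, draw a simple arc $\beta$ through the marked points that crosses each edge of $G$ at most twice. The marked points cut it into arcs $\beta_1,\dots,\beta_{K-1}$.

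Next, list the isotopy classes, relative to $V(Z)$, of directed simple arcs $\alpha=\alpha_1\cdots\alpha_{K-1}$ through all vertices of $Z$ that cross the edges of $Z$ at most $M$ times. Here $M$ is a polynomial bound fixed below. We use normal coordinates [14]. A system of disjoint arcs between vertices can be isotoped to minimize all its crossings with the edges, even among homotopic systems. It is then determined by its crossing numbers and by the edges that it contains, and it can be drawn from these data in time polynomial in $M$. So there are $(M+2)^{O(K)}$ candidates.

For each $\alpha$, choose a point off $\alpha$. Let $\lambda_j$ be a loop at that point which crosses $\alpha$ exactly once, at $\alpha_j$, from left to right. Send all vertices of $G$ to that point. Send each edge to the product of the loops $\lambda_j^{\pm1}$ prescribed by its crossings with $\beta$. The resulting map has a representative in $Z^\circ$ with edges of polynomial length. The complements of $\beta$ and $\alpha$ are discs. So this map is homotopic to the restriction of any orientation-preserving homeomorphism taking each directed $\beta_j$ to $\alpha_j$, and it is admissible.

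Now assume $L\le\Lambda$. By Theorem 2 there is a monotone $\Lambda$-Lipschitz map $g:\Sigma\to\mathbb S^2$ of degree one. The points within distance $2\sigma$ of $g(G)$ have area at most $Cm\sigma$. If $c_\varepsilon$ is small, a random rotation therefore moves all $K$ vertices of $Z$ out of this set with positive probability. After such a rotation and radial projection, $g$ restricts to a short map $u^*:G\to Z^\circ$.

Let $H:\Sigma\to Z$ be a homeomorphism close enough to the projected map $g$. Then $H|_G$ is homotopic to $u^*$ in $Z\setminus V(Z)$, and each face has an image of diameter less than $r_Z$. So the preimages of the vertices of $Z$ lie in distinct faces, and after an isotopy inside these faces they are the marked points of one of our choices.

It remains to bound the crossings of $H(\beta)$. Push each $\beta_j$ onto the boundaries of the faces that it traverses, avoiding the marked points. It becomes a walk of $O_\varepsilon(N)$ edges of $G$, together with two end pieces inside marked faces. The image of the walk under $u^*$ has polynomial length, so it is homotopic to a path with polynomially many crossings. The image of each end piece lies in the open star of its endpoint, where it can be straightened to cross no edge. This gives a polynomial bound $M$ for which the class of $H(\beta)$ is listed. ∎

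### 6.3 Shortening within a homotopy class

The next step is a relaxation method of the kind used for convex optimization in CAT(0) spaces [2].

**Lemma 14.** *Given an admissible map $u$ with edges of polynomial length, we can in polynomial time either find a homotopic map in which each edge $e$ has length at most $b_e+2\eta$, or correctly report that no short map is homotopic to $u$.*

*Proof.* We keep each edge as the shortest path in its homotopy class, computed by the funnel algorithm of Hershberger and Snoeyink [12]. While some edge $e$ has length at least $b_e+\eta$, we move both its endpoints along it by $\eta/2$, dragging the incident edges. We stop and report failure after a polynomial number of steps, fixed below. A step changes each length by at most $\eta$, so all lengths stay polynomial.

Suppose that a short map $u^*$ is homotopic to $u$. Lift both maps to $\widetilde Z$, equivariantly for the same homomorphism $\pi_1(G)\to\pi_1(Z^\circ)$. Let $\Phi$ be the sum, over the vertices of $G$, of the squared distance between the two lifts.

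*Initially $\Phi$ is polynomial.* By admissibility, the homomorphism is onto a non-abelian free group. So two fundamental cycles of $G$, at some vertex $v$, have non-commuting images. These two elements act freely on the tree dual to the hexagons of $\widetilde Z$. They move the two nodes containing the lifted images of $v$ by at most some polynomial $D$. Both nodes are thus within distance $D/2$ of both axes. If the nodes were more than $3D$ apart, the axes would share a segment longer than the sum of the translation lengths, and the elements would commute. So the two lifts are at polynomial distance at $v$, and hence at every vertex.

*Each step decreases $\Phi$ by at least $\eta^2/2$.* Let $x,y$ be the lifted endpoints of $e$, let $x',y'$ be their new positions, and let $x^*,y^*$ be their positions under $u^*$. Put $d=|xy|$ and $t=\eta/(2d)$, so that $|x^*y^*|\le d-\eta$. The CAT(0) inequality gives
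$$|x'x^*|^2\le(1-t)|xx^*|^2+t|yx^*|^2-t(1-t)d^2,$$
and symmetrically for $y'$. Reshetnyak's quadrilateral inequality [2] gives
$$|xy^*|^2+|yx^*|^2\le|xx^*|^2+|yy^*|^2+2d\,|x^*y^*|.$$
So $\Phi$ changes by at most $2td(d-\eta)-2t(1-t)d^2=-\eta^2/2$. As $1/\eta$ is polynomial, so is the number of steps.

Finite precision suffices. Lengths need only be evaluated well enough to find an excess of at least $\eta$ or to certify that all excesses are at most $2\eta$. Rounding the moved points to inverse-polynomial precision changes $\Phi$ by less than $\eta^2/4$. All unfolded coordinates then lie in a number field depending only on $Z$, so the orientation tests of the funnel algorithm are exact and take polynomial time. ∎

### 6.4 Recovering a Lipschitz map

**Lemma 15.** *If there is an admissible map $u$ in which each edge $e$ has length at most $b_e+2\eta$, then $L\le(1+C\varepsilon)\Lambda$.*

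*Proof.* The boundary of each face of $G$ has an image of length at most $8\Lambda h$. Project it to $\mathbb S^2$ and fill it inside the cap given by (F1). This defines a continuous map $f:\Sigma\to\mathbb S^2$. Viewed in $Z$, each filled face lies in the open star of a vertex.

We compute the degree of $f$ at a vertex $z$ of $Z$. In $H_1(Z\setminus V(Z))$, the boundary of a marked face represents the loop around the corresponding vertex, and the boundary of any other face represents zero. A loop in the open star of a vertex represents a multiple of the loop around that vertex, and the loops around two distinct vertices are independent. So the face marked by $z$ has local degree one at $z$, and all other faces have local degree zero. Thus $\deg f=1$.

The segment between two grid points of a common triangle is a path in $G$ with at most $m$ edges. Every vertex of $G$ is joined to a grid point by a path of length at most $2h$ in $G$. Hence, for all $x,y$ in a common triangle of $\Sigma$,
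$$|f(x)-f(y)|\le(1+\varepsilon)^2\Lambda|xy|+C\Lambda h.\tag{1}$$

We remove the additive error by smoothing. Define $\varphi:\Sigma\to\Sigma$ on each triangle as the dilation of ratio $1+\varepsilon$ about its center, followed by the nearest-point projection onto the triangle. These maps agree along edges. The map $\varphi$ is $(1+\varepsilon)$-Lipschitz, homotopic to the identity, and constant within distance $\varepsilon/4$ of each vertex.

Let $r=\varepsilon^2/100$. A disc of radius $4r$ centered at distance at least $\varepsilon/8$ from the vertices is flat and meets at most two triangles. We can therefore convolve $f\circ\varphi:\Sigma\to\mathbb R^3$ with a smooth radial kernel of radius $r$, leaving it constant near the vertices. Let $\bar f$ be the result.

By (1), $\bar f$ is within $C\Lambda r$ of $f\circ\varphi$, and its second derivatives are at most $C\Lambda/r$. Its difference quotients with step $\varepsilon r$ are at most
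$$(1+\varepsilon)^3\Lambda+\frac{C\Lambda h}{\varepsilon r}\le(1+C\varepsilon)\Lambda.$$
Its derivatives differ from these quotients by at most $C\varepsilon\Lambda$. So $\bar f/|\bar f|$ is $(1+C\varepsilon)\Lambda$-Lipschitz. It is homotopic to $f$, and so has degree one. ∎

### 6.5 Proof of Theorem 3

We first prove Proposition 12. Run the procedure of Lemma 14 on each map listed by Lemma 13, and accept if it succeeds once. If $L\le\Lambda$, some listed map is homotopic to a short map, so the test accepts. If the test accepts, Lemma 15 gives $L\le(1+C\varepsilon)\Lambda$. Since $K=O(1/\varepsilon)$, the running time is as stated.

Now apply the test to $O_\varepsilon(\log N)$ rational values covering $[N^{-1/2},22]$ with consecutive ratios at most $1+\varepsilon$. The least accepted value $\Lambda$ satisfies $\Lambda\le(1+\varepsilon)L$ and $L\le(1+C\varepsilon)\Lambda$. Dividing $\varepsilon$ by a constant completes the proof. ∎
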